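\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp mixing and entropy bounds\\ for forward compositions of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
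We determine the exact rate of mixing on arcs for forward compositions of centred inner functions $f_1,\dots,f_n$. The error is at most $\prod_{k=1}^n\frac12(1+|f_k'(0)|)$, and this cannot be improved for any $n$ or any prescribed values of $|f_k'(0)|$. This gives the optimal form of theorems of Pommerenke and of Evdoridou, Fagella, Rippon and Stallard. The proof shows that the transfer operator of a centred inner function $f$ contracts total variation by the factor $\frac12(1+|f'(0)|)$. We also find the best possible lower bounds for the metric and lower entropies of such systems, which answers two questions of the latter authors.
\end{abstract}

\section{Introduction}

A holomorphic self-map $f$ of the unit disc $\D$ is called \emph{inner} if its non-tangential limits, also written $f$, lie in $\T$ almost everywhere, and \emph{centred} if $f(0)=0$. We write $|E|$ for the length of a measurable set $E\subset\T$, and $m(E)=|E|/2\pi$. By L\"owner's lemma, centred inner functions preserve $m$. Given a sequence $(f_n)$ of such functions, we put $F_n=f_n\circ\cdots\circ f_1$, with $F_0$ the identity, and we measure how well $F_n$ mixes by
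\[
\Delta_n:=\sup_{A,E}\left|\frac{|A\cap F_n^{-1}(E)|}{|E|}-\frac{|A|}{2\pi}\right|,
\]
where $A$ ranges over all arcs and $E$ over all measurable subsets of $\T$ with $|E|>0$.

The first quantitative estimate for $\Delta_n$ is due to Pommerenke \cite[Lemma~3]{Pom}. It underlies the recurrence and shrinking target theorems in \cite{FMP,BEFRS}.

\begin{thm}\label{thm:Pom}
Let $f_n$ be centred inner functions with $|f_n'(0)|\le\la$, where $1/2\le\la<1$. Then $\Delta_n\le K\exp(-(1-\la)n/84)$, where $K$ is an absolute constant.
\end{thm}

Evdoridou, Fagella, Rippon and Stallard \cite[Theorem~A]{EFRS} recently improved the rate and allowed $|f_n'(0)|$ to approach $1$. Theirs is the strongest earlier bound that we know of.

\begin{thm}\label{thm:EFRS}
Let $f_n$ be centred inner functions with $|f_n'(0)|\le\la_n$, where $0<a\le\la_n<1$ and $\la_n\cdots\la_1\to0$. Then $\Delta_n\le K(a)(\la_n\cdots\la_1)^{\delta}$, where $\delta=(6(1/a+1))^{-1}$.
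\end{thm}

The constant $K(a)$ obtained there grows exponentially as $a\to0$. Our main result identifies the best possible bound, with no restriction on the numbers $\la_n$. The extremal maps are
\[
\psi_\la(z):=z\,\frac{z+\la}{1+\la z},\quad 0\le\la\le1,
\]
where $\psi_1$ is the identity.

\begin{thmA}
Let $f_n$ be centred inner functions with $|f_n'(0)|\le\la_n$, where $0\le\la_n\le1$. Then, for $n\ge1$,
\begin{equation}\label{eq:A}
\left|\frac{|A\cap F_n^{-1}(E)|}{|E|}-\frac{|A|}{2\pi}\right|\le\prod_{k=1}^n\frac{1+\la_k}{2},
\end{equation}
for all arcs $A$ and all measurable sets $E$ in $\T$ with $|E|>0$. If $f_k=\psi_{\la_k}$ for $1\le k\le n$, then $\Delta_n$ equals the right-hand side of \eqref{eq:A}.
\end{thmA}

In particular, the optimal bound in Theorem~\ref{thm:Pom} is $((1+\la)/2)^n$. For Theorem~\ref{thm:EFRS} we obtain the following.

\begin{cor}\label{cor:exp}
Suppose in Theorem~A that $\la_n\ge a$ for all $n$, where $0<a<1$. Then
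\[
\Delta_n\le(\la_n\cdots\la_1)^{\delta(a)},\quad\text{where }\ \delta(a):=\frac{\log(2/(1+a))}{\log(1/a)}.
\]
No larger exponent is possible, even if a constant factor depending on $a$ is allowed.
\end{cor}

For example, $\delta(1/2)=0.415\ldots$ and $\delta(a)\to1/2$ as $a\to1$. The corresponding values in Theorem~\ref{thm:EFRS} are $1/18$ and $1/12$.

The proofs in \cite{Pom,EFRS} estimate $F_n$ inside the disc and then pass to the boundary. We work instead with one map at a time. The \emph{transfer operator} $L_f$ of a centred inner function $f$ is defined on $L^1(m)$ by
\[
\int (L_f\phi)\,u\,dm=\int\phi\,(u\circ f)\,dm,\quad\text{for }u\in L^\infty(m).
\]
For real $\phi\in L^1(m)$, let $\Var\phi$ denote the total variation of the distributional derivative of $\phi$ on the circle.

\begin{thmB}
If $f$ is a centred inner function and $\phi$ is a real function of bounded variation on $\T$, then
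\begin{equation}\label{eq:B}
\Var(L_f\phi)\le\frac{1+|f'(0)|}{2}\,\Var\phi.
\end{equation}
The constant is best possible for each value of $|f'(0)|$.
\end{thmB}

The operator $L_f$, also called the Aleksandrov operator, was studied on smoothness classes by Matheson \cite{Mat}. Spectral gaps on H\"older, Sobolev and weighted Hilbert spaces were obtained by Ivrii and Urba\'nski \cite{IU} and by Aaronson and Nadkarni \cite{AN}, and Shchetka \cite{Shc} treated analytic observables for finite Blaschke products. The number $\frac12(1+|f'(0)|)$ is familiar from the boundary Schwarz lemma \cite{Oss} as the sharp upper bound for $1/|f'|$ on $\T$. What distinguishes \eqref{eq:B} from the usual inequalities of Lasota--Yorke type is that it has no distortion term and needs no boundary regularity.

We turn to entropy. For a finite measurable partition $\PP$ of $\T$, let $H(\PP)=-\sum_{P\in\PP}m(P)\log m(P)$ and $\PP^n=\bigvee_{k=0}^nF_k^{-1}\PP$. The \emph{lower entropy} \cite{Pom} and the \emph{metric entropy} \cite{Kaw} of $(f_n)$ are
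\[
\underline h((f_n))=\sup_\PP\liminf_{n\to\infty}\frac{H(\PP^n)}{n+1}\quad\text{and}\quad h((f_n))=\sup_\PP\limsup_{n\to\infty}\frac{H(\PP^n)}{n+1}.
\]
The entropies in \cite{EFRS} are $2\pi$ times these. The \emph{topological entropy} \cite{KS} is
\[
h_{\rm top}((f_n))=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log N(n,\eps),
\]
where $N(n,\eps)$ is the largest size of a set in which distinct points $\zeta,\zeta'$ satisfy $|F_k(\zeta)-F_k(\zeta')|\ge\eps$ for some $0\le k\le n$. With $\la_n=|f_n'(0)|$, put
\[
\mu_n=1-\la_n,\qquad \underline\mu=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\mu_k,\qquad \mu=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\mu_k.
\]

Extending a theorem of Pommerenke, it was shown in \cite[Theorems~C and~D]{EFRS} that if $\la_n\ge a>0$, then $\underline h\ge c\underline\mu$, $h\ge c\mu$ and $h_{\rm top}\ge c\mu$, where $c=c(a)>0$. It was also shown \cite[Theorem~E]{EFRS} that $(\psi_{\la_n})$ has topological entropy zero if $\sum\mu_n<\infty$. The authors ask whether the conditions $\underline\mu>0$ and $\mu>0$ for positive entropy can be weakened, and whether their example has metric entropy zero. The next result answers both questions.

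\begin{thmC}
Let $f_n$ be centred inner functions, let $\la_n=|f_n'(0)|$, and put $\eta(\la)=\log(1+\sqrt{1-\la^2}\,)$. Then
\[
\underline h((f_n))\ge\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\eta(\la_k)\quad\text{and}\quad h((f_n))\ge\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\eta(\la_k).
\]
Both inequalities are equalities if every $f_n$ is a Blaschke product of degree two.
\end{thmC}

Since $(1-\la)\log2\le\eta(\la)\le\sqrt{2(1-\la)}$, we always have $\underline h\ge\underline\mu\log2$ and $h\ge\mu\log 2$, while in degree two $\underline h\le(2\underline\mu)^{1/2}$ and $h\le(2\mu)^{1/2}$. So neither condition can be weakened, and the example in \cite{EFRS} has metric entropy zero. For the iterates of a single map, the entropy is known to be $\int\log|f'|\,dm$; see Martin \cite{Mar} and Craizer \cite{Cra}.

The condition $\mu>0$ is also the exact threshold for topological entropy.

\begin{thmD}
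Let $f_n$ be centred inner functions and let $\mu_n=1-|f_n'(0)|$.
\begin{itemize}
\item[(a)] We have
\[
h_{\rm top}((f_n))\ge(\log2)\lim_{t\to0^+}\limsup_{n\to\infty}\frac{\#\{k\le n:\mu_k\ge t\}}{n}\ge\mu\log2.
\]
\item[(b)] If $f_n=\psi_{\la_n}$ for all $n$, then $h_{\rm top}((f_n))=0$ if and only if $\mu=0$.
\end{itemize}
\end{thmD}

Finally, although we do not need it for Theorem~A, we find the optimal exponent in the estimate for interior orbits, which was proved with $p=2/a+\eps$ in \cite[Theorems~B and~3.1]{EFRS}.

\begin{thmE}
Let $f_n$ be centred inner functions with $|f_n'(0)|\le\la_n$, where $0<a\le\la_n<1$, and let $p=1/\delta(a)$. Then there is a constant $K=K(a)$ such that
\[
|F_n(z)|\le K\la_n\cdots\la_1\frac{|z|}{(1-|z|)^p},\quad\text{for }z\in\D,\ n\ge1.
\]
No smaller exponent $p$ has this property.
\end{thmE}

\begin{rem}
M\"obius maps take arcs to arcs, so Theorem~A applies to arbitrary inner functions $f_n$ after a change of coordinates. Given $z_0\in\D$, the sets $A$ and $A\cap F_n^{-1}(E)$ are then measured by harmonic measure at $z_0$, the set $E$ by harmonic measure at $F_n(z_0)$, and $\la_k$ is the hyperbolic distortion of $f_k$ at $F_{k-1}(z_0)$.
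\end{rem}

\section{Preliminary results}

We prove two lemmas, neither of which involves inner functions. The first bounds an integral of $w$ in terms of how close to $0$ the function $w$ takes each positive value. It was suggested by Jack's lemma \cite{Jack}, and its proof is a deformation argument of mountain pass type.

\begin{lem}\label{lem:flow}
Let $w$ be holomorphic in $\D$ with $w(0)=0$. Let $v:(0,\infty)\to[0,\infty)$ be continuous, and suppose that
\begin{equation}\label{eq:hyp}
\log(1/|z|)\le v(x)\quad\text{whenever } w(z)=x>0.
\end{equation}
Then $P(z)=\int_0^zw(t)\,dt/t$ satisfies
\[
\Re P(z_0)\le\int_0^\infty v(x)\,dx,\quad\text{for }z_0\in\D.
\]
\end{lem}

\begin{proof}
The function $z\mapsto w(z_0z)$ also satisfies \eqref{eq:hyp}. So we may assume that $w$ is holomorphic in a neighbourhood of $\overline\D$, and estimate $\Re P(1)$. Fix $X>\max_{\overline\D}|w|$, $x_0\in(0,X)$ and $\eps,S>0$. Consider the differential equation
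\begin{equation}\label{eq:ode}
\frac{d\tau}{dx}=-\frac{(\Re\tau-v(x)-\eps)^+}{x-w(e^{-\tau})},\quad x_0\le x\le X,\ \tau\in\mathbb C,
\end{equation}
where the right-hand side is taken to be $0$ if $\Re\tau\le v(x)+\eps$.

On the closed set where $\Re\tau\ge v(x)+\eps$, the denominator does not vanish, by \eqref{eq:hyp}. It is bounded away from $0$ there, because it is $2\pi i$-periodic in $\tau$ and tends uniformly to $x\ge x_0$ as $\Re\tau\to\infty$. Hence the right-hand side of \eqref{eq:ode} is continuous, locally Lipschitz and $2\pi i$-periodic in $\tau$, and $O(1+|\tau|)$. Solutions are therefore unique, exist on $[x_0,X]$, and depend continuously on their initial values. Points with $\Re\tau\le0$ are stationary, so a solution that starts in $\{\Re\tau>0\}$ stays there.

Put $U(x,\tau)=\Re\left(x\tau+P(e^{-\tau})\right)$. The $\tau$-derivative of $x\tau+P(e^{-\tau})$ is $x-w(e^{-\tau})$, so along such a solution
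\begin{equation}\label{eq:dU}
\frac{d}{dx}U(x,\tau(x))=\Re\tau-(\Re\tau-v(x)-\eps)^+\le v(x)+\eps.
\end{equation}

For $\theta\in\R$, let $\tau_\theta$ be the solution with $\tau_\theta(x_0)=S+i\theta$. Then $\tau_\theta(X)$ is continuous in $\theta$ and $\tau_{\theta+2\pi}(X)=\tau_\theta(X)+2\pi i$. Hence there is a $\theta$ for which $s:=\tau_\theta(X)$ is real, and so positive. By the choice of $X$, the function $U(X,\cdot)$ is increasing on $[0,\infty)$. Together with \eqref{eq:dU}, this gives
\[
\Re P(1)=U(X,0)\le U(X,s)\le x_0S+\max_{|z|=e^{-S}}|P(z)|+\int_0^\infty v(x)\,dx+\eps X.
\]
Now let $\eps\to0$ and $x_0\to0$, and then let $S\to\infty$.
\end{proof}

From now on we write
\[
\kappa(z)=\frac{z}{(1+z)^2}.
\]
This function maps $\D$ conformally onto $\mathbb C\setminus[1/4,\infty)$, and $(0,1)$ onto $(0,1/4)$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^x\log\frac x\rho\,\kappa'(\rho)\,d\rho=\frac{x}{1+x},\quad\text{for }0<x\le1.
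\end{equation}
If $\varphi:\D\to\D$ is univalent and $\varphi(0)=0$, then $g_\varphi$ denotes the Green function of $\varphi(\D)$ with pole at $0$, extended by zero. Thus $g_\varphi(\varphi(t))=\log(1/|t|)$, the function $g_\varphi$ is continuous in $\D\setminus\{0\}$, and $0\le g_\varphi(w)\le\log(1/|w|)$.

The second lemma belongs to the circle of symmetrisation results of Baernstein \cite{Bae}. We give a direct proof, using the idea behind Beurling's projection theorem; see \cite[Chapter~III]{GM}.

\begin{lem}\label{lem:univ}
Let $\varphi:\D\to\D$ be univalent, with $\varphi(0)=0$ and $|\varphi'(0)|=\la^2$, where $\la>0$. Then
\begin{equation}\label{eq:univ}
\int_0^1\left(\int_{\T} g_\varphi(\rho\alpha)\,dm(\alpha)\right)\kappa'(\rho)\,d\rho\le\frac\la2.
\end{equation}
\end{lem}

\begin{proof}
The Green function associated with $\varphi(rz)$ increases to $g_\varphi$ as $r\uparrow1$. So we may assume that $\varphi$ is univalent in a neighbourhood of $\overline\D$ and that $|\varphi|<1$ on $\overline\D$. By Jensen's formula,
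\begin{equation}\label{eq:jensen}
\int_{\T}\log|\varphi-w|\,dm=\log|w|+g_\varphi(w),\ \text{ for }0<|w|<1,\quad\text{and}\quad\int_{\T}\log|\varphi|\,dm=2\log\la.
\end{equation}
Averaging over $|w|=\rho$ shows that the inner integral in \eqref{eq:univ} is $\int\log^+(|\varphi|/\rho)\,dm$. By \eqref{eq:parts}, the left-hand side of \eqref{eq:univ} is therefore $\int|\varphi|/(1+|\varphi|)\,dm$, and we have to prove that
\begin{equation}\label{eq:goal}
\int_{\T}\frac{1-|\varphi|}{1+|\varphi|}\,dm\ge1-\la.
\end{equation}

Let $G(\xi,w)=\log|(1-\overline w\xi)/(\xi-w)|$ be the Green function of $\D$, and recall that $G(\xi,w)\le G(|\xi|,|w|)$. Put $d=\min_{\T}|\varphi|$. Since $\varphi(\D)$ is simply connected, for each $\rho\in[d,1)$ there is a point $w\notin\varphi(\D)$ with $|w|=\rho$. So, by \eqref{eq:jensen},
\begin{equation}\label{eq:proj}
\int_{\T} G(|\varphi|,\rho)\,dm\ge\int_{\T} G(\varphi,w)\,dm=\log\frac1\rho,\quad\text{for }d\le\rho<1.
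\end{equation}

For $0<l<1$, the function $\kappa^{-1}(l^2\kappa)$ maps $\D$ conformally onto the slit disc $\D\setminus[d_l,1)$, where $\kappa(d_l)=l^2/4$, and has derivative $l^2$ at $0$. Let $g_l$ be the Green function of this slit disc with pole at $0$, extended by zero, and let $\nu_l$ be the restriction to the slit of its harmonic measure at $0$. The standard formula for the Green function of a subdomain, and its limit as $x\to0$, give
\[
\int G(x,\rho)\,d\nu_l(\rho)=\log\frac1x-g_l(x),\ \text{ for }0<x<1,\quad\text{and}\quad\int\log\frac1\rho\,d\nu_l(\rho)=2\log\frac1l.
\]
If $d_l\ge d$, then integrating \eqref{eq:proj} against $\nu_l$ and using \eqref{eq:jensen} gives $\int g_l(|\varphi|)\,dm\le2\log(l/\la)$. If $d_l<d$, then $g_l(|\varphi|)=0$ on $\T$. In both cases,
\begin{equation}\label{eq:gl}
\int_{\T} g_l(|\varphi|)\,dm\le2\log^+(l/\la).
\end{equation}

Now write $x=e^{-2y}$, with $y>0$. Since $\kappa(x)=1/(4\cosh^2y)$, we have $g_l(x)=2\cosh^{-1}(l\cosh y)$ if $l\cosh y>1$, and $g_l(x)=0$ otherwise. Hence
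\[
\frac12\int_0^1g_l(x)\,dl=y-\tanh y=\frac12\log\frac1x-\frac{1-x}{1+x}.
\]
Integrating \eqref{eq:gl} over $l\in(0,1)$ and using \eqref{eq:jensen} once more, we obtain
\[
\log\frac1\la-\int_{\T}\frac{1-|\varphi|}{1+|\varphi|}\,dm\le\int_\la^1\log\frac l\la\,dl=\log\frac1\la-(1-\la),
\]
which is \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem B}

Throughout this section, $f$ is a centred inner function and $\la=|f'(0)|$. The first step is to control the preimages of a point under $f$ by means of a univalent map with derivative of modulus $\la^2$ at $0$. The construction uses Lagrange's equation $z=tb(z)$, which also produces the subordination functions of free multiplicative convolution \cite{BB}.

\begin{lem}\label{lem:pre}
If $\la>0$, then there is a univalent map $\varphi:\D\to\D$, with $\varphi(0)=0$ and $|\varphi'(0)|=\la^2$, such that $g=g_\varphi$ satisfies
\begin{equation}\label{eq:pre}
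\log\frac1{|z|}\le\frac12\log\frac1{|f(z)|}+\frac12\,g(f(z)),\quad\text{whenever }f(z)\ne0.
\end{equation}
If $\la=0$, then \eqref{eq:pre} holds with $g=0$.
\end{lem}

\begin{proof}
If $\la=0$, then $|f(z)|\le|z|^2$, as required. Suppose that $\la>0$ and write $f(z)=zb(z)$, so that $|b|\le1$ and $|b(0)|=\la$. For $t\in\D$, Rouch\'e's theorem shows that the equation $z=tb(z)$ has exactly one solution $Z(t)$ in $\D$, and that it is simple. Hence $Z$ is holomorphic. Also $Z(t)=0$ only for $t=0$. Put
\[
\varphi(t):=f(Z(t))=t\,b(Z(t))^2.
\]
Then $\varphi(0)=0$ and $|\varphi'(0)|=\la^2$. For $t\neq0$ we have $\varphi(t)=Z(t)^2/t$, so $|\varphi(t)|>|Z(t)|^2>0$.

Suppose that $\varphi(t_1)=\varphi(t_2)=w\ne0$, and put $z_j=Z(t_j)$. Then $|z_1z_2|<|w|$, and $z_1,z_2$ are zeros of $(f-w)/(1-\overline wf)$. This function is bounded by $1$ and has modulus $|w|$ at $0$, so $z_1\ne z_2$ would imply that $|w|\le|z_1z_2|$. Thus $z_1=z_2$, and $t_1=z_1^2/w=t_2$. Hence $\varphi$ is univalent.

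If $|f(z)|\le|z|^2$, then \eqref{eq:pre} holds because $g\ge0$. Otherwise $t=z^2/f(z)=z/b(z)$ lies in $\D$, so $z=Z(t)$ and $f(z)=\varphi(t)$. Then $g(f(z))=\log(|f(z)|/|z|^2)$, and \eqref{eq:pre} is an equality.
\end{proof}

Next we combine our three lemmas. For $\alpha\in\T$ and $z\in\D$, put
\[
P_\alpha(z)=\int_0^z\kappa(\overline\alpha f(t))\,\frac{dt}t.
\]

\begin{lem}\label{lem:key}
For all $z_1,z_2\in\D$,
\[
\int_{\T}|\Re P_\alpha(z_2)-\Re P_\alpha(z_1)|\,dm(\alpha)\le\frac{1+\la}2.
\]
\end{lem}

\begin{proof}
Let $g$ be as in Lemma~\ref{lem:pre}. For $\alpha\in\T$, define $v_\alpha(x)=0$ for $x\ge1/4$, and
\[
v_\alpha(\kappa(\rho))=\tfrac12\log(1/\rho)+\tfrac12\,g(\rho\alpha),\quad\text{for }0<\rho<1.
\]
This function is continuous on $(0,\infty)$, since $g(\rho\alpha)\le\log(1/\rho)$. If $\kappa(\overline\alpha f(z))=x>0$, then $x=\kappa(\rho)$ and $f(z)=\rho\alpha$ for some $\rho\in(0,1)$, so $\log(1/|z|)\le v_\alpha(x)$ by \eqref{eq:pre}. Lemma~\ref{lem:flow} and \eqref{eq:parts} now give
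\[
\Re P_\alpha(z)\le M(\alpha):=\frac14+\frac12\int_0^1g(\rho\alpha)\kappa'(\rho)\,d\rho,\quad\text{for }z\in\D.
\]
By Lemma~\ref{lem:univ}, $\int M\,dm\le(1+\la)/4$. Also $\int P_\alpha(z)\,dm(\alpha)=0$ for each $z$, because $\kappa(0)=0$. The result follows on integrating the inequality
\[
|\Re P_\alpha(z_2)-\Re P_\alpha(z_1)|\le\big(M(\alpha)-\Re P_\alpha(z_1)\big)+\big(M(\alpha)-\Re P_\alpha(z_2)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\mathcal U$ be the set of real trigonometric polynomials $u$ with $|u|\le1$ on $\T$, and let $u'$ denote the derivative with respect to the angle. Then
\begin{equation}\label{eq:var}
\Var\phi=\sup_{u\in\mathcal U}\int_{\T}\phi\,u'\,|d\zeta|,\quad\text{for real }\phi\in L^1(m).
\end{equation}
Fix $u\in\mathcal U$ and put
\[
\Gamma(\theta)=\int_0^\theta u'(f(e^{it}))\,dt.
\]
This function is Lipschitz, and it is $2\pi$-periodic because $f$ preserves $m$. We claim that
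\begin{equation}\label{eq:osc}
|\Gamma(\theta_2)-\Gamma(\theta_1)|\le1+\la,\quad\text{for }\theta_1,\theta_2\in\R.
\end{equation}
To see this, consider the polynomial
\[
p(z)=\sum_{j\ge1}j\,\hat u(j)z^j=-\int_{\T}\kappa(\overline\alpha z)\,u(-\alpha)\,dm(\alpha),\quad z\in\D,
\]
which satisfies $u'=2\Re(ip)$ on $\T$. For $0<r<1$ and $z_j=re^{i\theta_j}$, we have
\[
\int_{\theta_1}^{\theta_2}2\Re\big(ip(f(re^{it}))\big)\,dt=2\Re\int_{z_1}^{z_2}p(f(z))\frac{dz}z=-2\int_{\T}\Re\big(P_\alpha(z_2)-P_\alpha(z_1)\big)u(-\alpha)\,dm(\alpha).
\]
By Lemma~\ref{lem:key}, this has modulus at most $1+\la$. Letting $r\to1$ gives \eqref{eq:osc}, by bounded convergence.

By \eqref{eq:osc}, there is a constant $c$ such that $|\Gamma-c|\le(1+\la)/2$. The Fej\'er means of $\Gamma-c$ satisfy the same bound, and their derivatives converge boundedly almost everywhere to $\Gamma'$. So, by \eqref{eq:var},
\[
\int_{\T}(L_f\phi)\,u'\,|d\zeta|=\int_0^{2\pi}\phi(e^{i\theta})\,\Gamma'(\theta)\,d\theta\le\frac{1+\la}2\Var\phi.
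\]
Taking the supremum over $u\in\mathcal U$ gives \eqref{eq:B}. The constant is shown to be best possible in the next section.
\end{proof}

\section{Proof of Theorem A}

We write $Q_n=\prod_{k=1}^n\frac12(1+\la_k)$, with $Q_0=1$.

\begin{proof}[Proof of Theorem~A]
Let $A$ be an arc and put $\phi_n=L_{F_n}1_A=L_{f_n}\cdots L_{f_1}1_A$. Since $\Var1_A\le2$, inequality \eqref{eq:B} gives $\Var\phi_n\le2Q_n$. The essential oscillation of a function on the circle is at most half its variation, and $\phi_n$ has mean value $|A|/2\pi$. Hence
\begin{equation}\label{eq:sup}
\left\|\phi_n-\frac{|A|}{2\pi}\right\|_\infty\le\frac12\Var\phi_n\le Q_n.
\end{equation}
Since $|A\cap F_n^{-1}(E)|=\int_E\phi_n\,|d\zeta|$, this proves \eqref{eq:A}.

Now let $f_k=\psi_{\la_k}$ for $1\le k\le n$. We have $\psi_\la(1)=1$ and $\psi_\la'(1)=2/(1+\la)$, so $F_n(1)=1$ and $F_n'(1)=1/Q_n$. Take $A$ to be a short arc centred at $1$ and $E=F_n(A)$. Then
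\[
\frac{|A\cap F_n^{-1}(E)|}{|E|}-\frac{|A|}{2\pi}=\frac{|A|}{|F_n(A)|}-\frac{|A|}{2\pi}\to Q_n\quad\text{as }|A|\to0,
\]
so $\Delta_n=Q_n$.
\end{proof}

The case $n=1$ of this example, together with the first inequality in \eqref{eq:sup}, shows that the constant in \eqref{eq:B} cannot be reduced when $f=\psi_\la$. This completes the proof of Theorem~B.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The function $x\mapsto\log\frac12(1+e^{-x})$ is convex, and it equals $-\delta(a)x$ at $x=0$ and at $x=\log(1/a)$. Hence
\begin{equation}\label{eq:convex}
\tfrac12(1+\la)\le\la^{\delta(a)},\quad\text{for }a\le\la\le1,
\end{equation}
and the estimate follows from Theorem~A. If $f_n=\psi_a$ for all $n$, then $\Delta_n=(a^n)^{\delta(a)}$, so the exponent cannot be increased.
\end{proof}

\section{Entropy: proofs of Theorems C and D}

Let $\mathcal S$ be the family of all holomorphic self-maps of $\D$ that fix $0$. It is compact under locally uniform convergence. For $f\in\mathcal S$ and $\zeta\in\T$, put
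\[
|f'(\zeta)|=\lim_{r\to1}\frac{1-|f(r\zeta)|}{1-r}\in[1,\infty].
\]
By the Julia--Carath\'eodory theorem, this is the modulus of the angular derivative if that exists, and $\infty$ otherwise. The \emph{Aleksandrov--Clark measures} of $f$ are the probability measures $\sigma_\alpha$, $\alpha\in\T$, defined by
\[
\frac{\alpha+f(z)}{\alpha-f(z)}=\int_{\T}\frac{\zeta+z}{\zeta-z}\,d\sigma_\alpha(\zeta),\quad z\in\D.
\]
Differentiating at $0$ shows that $|\int\zeta\,d\sigma_\alpha|=|f'(0)|$. We use the following standard facts; see \cite[Chapter~9]{CMR}.
\begin{itemize}
\item[(i)] For Borel functions $\phi\ge0$, we have $\iint\phi\,d\sigma_\alpha\,dm(\alpha)=\int\phi\,dm$.
\item[(ii)] We have $\sigma_\alpha(\{\zeta\})=1/|f'(\zeta)|$ if $f$ has non-tangential limit $\alpha$ at $\zeta$, and $\sigma_\alpha(\{\zeta\})=0$ otherwise.
\item[(iii)] If $f$ is inner, then $\sigma_\alpha$ is carried by $\{\zeta\in\T:f(\zeta)=\alpha\}$. So, by (i), the $\sigma_\alpha$ are the conditional measures of $m$ given $f$.
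\end{itemize}
For the basic properties of conditional entropy we refer to \cite[Chapter~4]{Wal}.

\begin{lem}\label{lem:lyap}
For $f\in\mathcal S$ we have $\int\log|f'|\,dm\ge\eta(|f'(0)|)$, with equality if $f$ is a Blaschke product of degree two.
\end{lem}

\begin{proof}
Put $\la=|f'(0)|$. We may assume that $\la<1$, and also that $f$ is inner, since otherwise the integral is infinite. Let $T(z)=(z+\la)/(1+\la z)$. Then
\begin{equation}\label{eq:psider}
|\psi_\la'(e^{i\theta})|=1+|T'(e^{i\theta})|=\frac{2+2\la\cos\theta}{|1+\la e^{i\theta}|^2},
\end{equation}
so $\int\log|\psi_\la'|\,dm=\eta(\la)$. After a rotation, $f(z)=zT(\omega(z))$, where $\omega$ is a centred inner function. Almost everywhere on $\T$,
\[
|f'|=1+|T'(\omega)|\,|\omega'|\ge1+|T'(\omega)|=|\psi_\la'(\omega)|,
\]
with equality if $f$ has degree two, since $\omega$ is then a rotation. As $\omega$ preserves $m$, the result follows.
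\end{proof}

The lower bounds in Theorem~C need one partition that works for all maps at once. Let $\PP_N$ be the partition of $\T$ into half-open arcs by the $2^N$-th roots of unity. For $f\in\mathcal S$, put
\[
H_N(f)=-\int_{\T}\sum_{P\in\PP_N}\sigma_\alpha(P)\log\sigma_\alpha(P)\,dm(\alpha).
\]

\begin{lem}\label{lem:dini}
For each $\eps>0$ there exists $N$ such that $H_N(f)>\eta(|f'(0)|)-\eps$ for all $f\in\mathcal S$.
\end{lem}

\begin{proof}
First, $H_N$ is continuous on $\mathcal S$. Indeed, each $\sigma_\alpha$ depends weak-$*$ continuously on $f$. For a given $f$, by (ii), all but finitely many of the $\sigma_\alpha$ give no mass to the endpoints of $\PP_N$. So bounded convergence applies.

Next, $H_N(f)$ increases with $N$. By monotone convergence, (ii), (i) and Lemma~\ref{lem:lyap},
\[
\lim_{N\to\infty}H_N(f)=\iint\log\frac1{\sigma_\alpha(\{\zeta\})}\,d\sigma_\alpha(\zeta)\,dm(\alpha)\ge\int\log|f'|\,dm\ge\eta(|f'(0)|).
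\]
Thus the open sets $\{f:H_N(f)>\eta(|f'(0)|)-\eps\}$ increase with $N$ and cover the compact set $\mathcal S$. One of them is therefore all of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By (iii), if $f$ is a centred inner function, then $H_N(f)$ is the conditional entropy of $\PP_N$ given $f$. So, for any finite partition $\mathcal Q$,
\[
H(\PP_N\vee f^{-1}\mathcal Q)=H(\mathcal Q)+H(\PP_N\mid f^{-1}\mathcal Q)\ge H(\mathcal Q)+H_N(f).
\]
Applying this to $f_1,\dots,f_n$ in turn, with $N$ as in Lemma~\ref{lem:dini}, gives
\[
H(\PP_N^n)\ge\sum_{k=1}^nH_N(f_k)\ge\sum_{k=1}^n\eta(\la_k)-n\eps.
\]
Since $\eps>0$ is arbitrary, both lower bounds follow.

Now suppose that every $f_n$ has degree two. We first bound the distortion of $F_n$. The function $\gamma_n=1/|f_n'|$ satisfies $0<\gamma_n\le1$ on $\T$, and $\Var\gamma_n=2\la_n\le2$ by \eqref{eq:psider}. Differentiating the identity $1/|F_n'|=(\gamma_n\circ F_{n-1})/|F_{n-1}'|$ with respect to the angle gives
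\[
(1/|F_n'|)'=\gamma_n'\circ F_{n-1}+(\gamma_n\circ F_{n-1})\,(1/|F_{n-1}'|)'.
\]
Since $F_{n-1}$ preserves $m$, we obtain $\Var(1/|F_n'|)\le2+\Var(1/|F_{n-1}'|)$, and hence $\Var(1/|F_n'|)\le2n$.

Let $\mathcal R$ be the partition of $\T$ into half-open arcs by the points of $F_n^{-1}(1)$. For $R\in\mathcal R$ we have $\int_R|F_n'|\,dm=1$, so $\inf_R1/|F_n'|\le m(R)$. Therefore $\sum_R\sup_R1/|F_n'|\le1+2n$. By Jensen's inequality,
\[
H(\mathcal R)-\int\log|F_n'|\,dm=\sum_{R}\int_R\log\frac1{m(R)|F_n'|}\,dm\le\log\sum_R\sup_R\frac1{|F_n'|}\le\log(1+2n).
\]
Also, $\int\log|F_n'|\,dm=\sum_{k=1}^n\eta(\la_k)$, by the chain rule and Lemma~\ref{lem:lyap}.

Each of $F_0,\dots,F_n$ is injective on each $R\in\mathcal R$, so $\PP_N^n$ divides $R$ into at most $(n+1)2^N+1$ sets of positive measure. Hence, for any finite measurable partition $\PP$,
\begin{align*}
H(\PP^n)&\le H(\PP_N^n)+(n+1)H(\PP\mid\PP_N)\\
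&\le\sum_{k=1}^n\eta(\la_k)+\log(1+2n)+\log\big((n+1)2^N+1\big)+(n+1)H(\PP\mid\PP_N).
\end{align*}
Divide by $n+1$ and let $n\to\infty$. Since $H(\PP\mid\PP_N)\to0$ as $N\to\infty$, both of the reverse inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~D]
(a) Let $Y_0$ be a Borel set of full measure on which all the boundary values $F_k$ exist and satisfy $F_k=f_k\circ F_{k-1}$. For $k\ge1$, let $Y_k$ be the set of $\alpha$ for which the measure $\sigma_\alpha$ of $f_k$ is carried by $Y_{k-1}$. By (i), each $Y_k$ has full measure. If $\alpha\in Y_k$, then $\sigma_\alpha$ is carried by $Y_{k-1}\cap f_k^{-1}(\alpha)$, by (iii), and
\[
\iint|\zeta-\zeta'|^2\,d\sigma_\alpha(\zeta)\,d\sigma_\alpha(\zeta')=2(1-\la_k^2)\ge2\mu_k.
\]
So $\alpha$ has a preimage in $Y_{k-1}$, and if $\mu_k\ge t>0$ then it has two such preimages at least $\sqrt{2t}$ apart.

Start from a point of $Y_n$ and pull it back by $f_n,\dots,f_1$, choosing two such preimages when $\mu_k\ge t$ and one preimage otherwise. Any two of the resulting orbits are at least $\sqrt{2t}$ apart at the step where they branch. Hence
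\[
\log N(n,\sqrt{2t}\,)\ge(\log2)\,\#\{k\le n:\mu_k\ge t\},
\]
which gives the first inequality. The second holds because $\sum_{k=1}^n\mu_k\le nt+\#\{k\le n:\mu_k\ge t\}$.

(b) In view of (a), we may assume that $\mu=0$. For $\zeta\in\T\setminus\{-1\}$ we have $|1+\zeta|\le2|1+\la\zeta|$, so
\begin{equation}\label{eq:move}
|\psi_\la(\zeta)-\zeta|=\frac{(1-\la)|\zeta-1|}{|1+\la\zeta|}\le\frac{4(1-\la)}{|1+\zeta|}.
\end{equation}
Fix $\eps\in(0,1)$ and $\ell\in\N$, and divide $\T$ into $M=M(\eps)$ arcs of length less than $\eps/2$. Split the times $0,1,2,\dots$ into consecutive blocks of length $\ell$. Call a block \emph{good} if $\mu_k\le\eps^2/(256\ell)$ for all $k\ge1$ in it. Since $\mu=0$, only $o(J)$ of the first $J$ blocks fail to be good.

For each block, we divide the orbits $\zeta_k=F_k(\zeta)$ into classes, so that two orbits in the same class are less than $\eps$ apart throughout the block. For any block, $M^\ell$ classes suffice.

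For a good block, let $j$ be the first time in the block at which $|1+\zeta_j|\ge\eps/4$, if there is one. By \eqref{eq:move}, the orbit moves by at most $\eps/(8\ell)$ at each step from a point with $|1+\zeta_k|\ge\eps/8$. By induction, $|\zeta_k-\zeta_j|\le\eps/8$ for all later $k$ in the block. So it is enough to record $j$ and the arc containing $\zeta_j$, or the fact that there is no such $j$, and $M\ell+1$ classes suffice.

It follows that
\[
\limsup_{n\to\infty}\frac1n\log N(n,\eps)\le\frac{\log(M\ell+1)}{\ell}.
\]
Letting $\ell\to\infty$ shows that $h_{\rm top}((f_n))=0$.
\end{proof}

\section{Orbits in the disc: proof of Theorem E}

Let $0<r=|z|<1$, and define $r_0=r$ and $r_k=\psi_{\la_k}(r_{k-1})$. As in \cite{Pom,EFRS}, the Schwarz--Pick lemma gives $|F_n(z)|\le r_n\le r$. Put $\Theta_s(x)=x/(1-x)^s$. For $0<x<1$, $a\le\la<1$ and $y=(1-\la)x/(1+\la x)$, we have
\[
\frac{\psi_\la(x)}{\la x}=1+\Big(1+\frac1\la\Big)y\quad\text{and}\quad\frac{1-\psi_\la(x)}{1-x}=1+y=\frac{1+x}{1+\la x}.
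\]
Bernoulli's inequality and the inequality of the arithmetic and geometric means give, respectively,
\begin{equation}\label{eq:theta}
\frac{\Theta_{1+1/a}(\psi_\la(x))}{\Theta_{1+1/a}(x)}\le\la\quad\text{and}\quad\frac{\Theta_2(\psi_\la(x))}{\Theta_2(x)}=\frac{(x+\la)(1+\la x)}{(1+x)^2}\le\Big(\frac{1+\la}2\Big)^2.
\end{equation}

By \eqref{eq:convex}, $\la_k\cdots\la_1\ge Q_k^{\,p}$ for all $k$. If $Q_n>1-r$, then $\la_n\cdots\la_1>(1-r)^p$, and the required estimate holds with $K=1$.

Otherwise, let $j\le n$ be the least index with $Q_j\le1-r$. Then $Q_j\ge(1-r)/2$. The second estimate in \eqref{eq:theta} gives $\Theta_2(r_j)\le Q_j^2\Theta_2(r)\le1$, so $r_j\le1/2$. The first estimate then gives
\[
r_n\le\la_n\cdots\la_{j+1}\,\Theta_{1+1/a}(r_j)\le2^{1+1/a}\,\frac{\la_n\cdots\la_1}{Q_j^{\,p}}\,r\le2^{1+1/a+p}\,\la_n\cdots\la_1\frac{r}{(1-r)^p},
\]
as required.

To see that $p$ is optimal, take $f_n=\psi_a$ for all $n$, so that $a^n=Q_n^{\,p}$. Since $1-\psi_a(x)\le2(1-x)/(1+a)$ on $[0,1]$, we have $F_n(1-Q_n/2)\ge1/2$. An estimate with exponent $p'$ would therefore give $1/2\le2^{p'}KQ_n^{\,p-p'}$ for all $n$. As $Q_n\to0$, this forces $p'\ge p$. \qed

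\end{document}
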